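\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{mainthm}{Theorem \ref{result}}
\newtheorem*{maincor}{Corollary \ref{entropy}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Divisor function inequalities and a secant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brady's theorem bounding a power of $\tau(n)$ by a sum over the small divisors of $n$. The entropy estimate behind it is obtained by comparing one convex function with a secant line. The rest of the proof needs only Markov's inequality and the weak law of large numbers.
\end{abstract}

\section{Introduction}

How large must the sum
\[
S(n) = \sum_{\substack{d\mid n\\ d\le n^{\delta}}} \tau(d)^{\beta}
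\]
be, in terms of the number $\tau(n)$ of all divisors of $n$? The answer involves the binary entropy function
\[
H(\delta) = -\delta\log_2\delta - (1-\delta)\log_2(1-\delta).
\]
For $0<\delta\le\frac12$, Munshi \cite{munshi} showed that $\tau(n)\ll S(n)$ on the squarefree integers as soon as $\beta\delta+H(\delta)>1$. Brady \cite{brady} extended this to all integers and all powers of $\tau(n)$, with a threshold for $\beta$ that cannot be lowered even in the squarefree case. Our purpose is to give a simpler proof of his theorem, which we complete in section 3.

\begin{mainthm}[Brady]
Fix $0<\delta\le\frac12$ and $\beta,s\ge0$ with $\beta>(s-H(\delta))/\delta$. Then $\tau(n)^s\ll_{\beta,\delta,s}S(n)$ for all positive integers $n$.
\end{mainthm}

We keep Brady's idea of choosing a random divisor whose exponents have large entropy. We therefore need the following estimate, which is also his, and which we prove from scratch in section 2.

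\begin{maincor}
For each integer $m\ge1$ and each $0<\alpha<\frac12$, there is a geometric random variable $X$ on $\{0,\dots,m\}$ with $\EE[X]=\alpha m$ and entropy $H(X)\ge H(\alpha)\log_2(m+1)$.
\end{maincor}

In \cite{brady} this comes from an inductive construction of auxiliary distributions. A differentiation in $m$ and further estimates reduce the inductive step to an inequality in one variable, which is left to the reader. We deduce it from a lower bound for a geometric sum, Lemma \ref{series}. That bound is known from work on sumsets. It is a case of a comparison proved by Becker, Ivanisvili, Krachun and Madrid \cite{bikm} using Descartes' rule of signs (see the account in \cite{hosle}). It also follows from the comparison theorem for Stolarsky means \cite{leach,pales}, and Hosle \cite{hosle} has used these means to prove related inequalities. We assume none of these results: the bound follows in a few lines from the convexity of $t/(e^t-1)$.

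The passage from entropy to divisors in \cite{brady} has three further ingredients. The first is a theorem on third cumulants, which, together with a polynomial identity, shows that the random divisor is at most $n^\delta$ with probability at least $1/(2e^{3/2})$. The second is a limiting form of H\"older's inequality. The third is another family of distributions, built from binary digits, which makes the limit uniform over large exponents.

Two observations let us do without all three. Because the hypothesis on $\beta$ is strict, we may aim the random divisor at $n^\alpha$ for some $\alpha<\delta$, and Markov's inequality then makes it at most $n^\delta$ with probability at least $1-\alpha/\delta$. For squarefree $n$ this bound goes back to Alladi, Erd\H{o}s and Vaaler \cite{aev}. Because $S$ is supermultiplicative on coprime integers, we may sort the primes dividing $n$ by their exponents, as Lay \cite{lay} does for a related problem, and treat one exponent at a time. Large exponents are then trivial, and each of the finitely many others is handled by the law of large numbers. Brady's probability bound is of independent interest, and we do not reprove it.

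\section{A lower bound for geometric sums and entropies}

Throughout, $m$ is a positive integer, $r=\log_2(m+1)\ge1$, and $\log$ is the natural logarithm. The next proof compares two integrals of a convex function by subtracting a secant line. This is a classical device; see for instance \cite{karlin}.

\begin{lem}\label{series}
If $u,v>0$ and $mu=rv$, then
\[
\sum_{j=0}^m e^{-ju}\ge(1+e^{-v})^r.
\]
\end{lem}

\begin{proof}
The function $g(t)=t/(e^t-1)$ is strictly convex for $t>0$, since $g(2x)=x\coth x-x$ has second derivative $2(x\coth x-1)/\sinh^2x$, and $x>\tanh x$ for $x>0$. Let $a+bt$ be the line that agrees with $g$ at $v$ and at $2v$. Then
\[
f(t)=\frac{g(t)-a-bt}{t}=\frac1{e^t-1}-\frac at-b
\]
is negative on $(v,2v)$ and nonnegative on the rest of $(0,\infty)$. So its integral over $[v,2v]$ is negative, and no other interval gives a smaller integral. As $r\ge1$, we get
\begin{equation}\label{compare}
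\int_u^{(m+1)u}f(t)\,dt\ \ge\ \int_v^{2v}f(t)\,dt\ \ge\ r\int_v^{2v}f(t)\,dt.
\end{equation}
Evaluating the two ends with the antiderivative $\log(1-e^{-t})-a\log t-bt$ gives
\[
\log\frac{1-e^{-(m+1)u}}{1-e^{-u}}-a\log(m+1)-bmu\ \ge\ r\log(1+e^{-v})-ar\log2-brv.
\]
The terms containing $a$ and $b$ cancel, and the lemma follows on exponentiating.
\end{proof}

Call a random variable $X$ on $\{0,\dots,m\}$ \emph{geometric} if, for some real $u$, it takes each value $j$ with probability
\[
\rho(j)=\frac{e^{-ju}}{Z},\qquad\text{where } Z=\sum_{j=0}^m e^{-ju}.
\]
Its entropy is $H(X)=-\EE[\log_2\rho(X)]$, so that $2^{H(X)}=Ze^{u\EE[X]}$.

\begin{cor}\label{entropy}
For each integer $m\ge1$ and each $0<\alpha<\frac12$, there is a geometric random variable $X$ on $\{0,\dots,m\}$ with $\EE[X]=\alpha m$ and entropy $H(X)\ge H(\alpha)\log_2(m+1)$.
\end{cor}

\begin{proof}
The mean is continuous in $u$, equals $m/2$ at $u=0$, and tends to $0$ as $u\to\infty$. Hence it equals $\alpha m$ for some $u>0$. With $v=mu/r$, Lemma \ref{series} gives
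\[
2^{H(X)/r}=Z^{1/r}e^{\alpha v}\ \ge\ e^{\alpha v}+e^{-(1-\alpha)v}\ \ge\ \left(\frac{e^{\alpha v}}{1-\alpha}\right)^{1-\alpha}\left(\frac{e^{-(1-\alpha)v}}{\alpha}\right)^{\alpha}=2^{H(\alpha)},
\]
where the second inequality is AM--GM with weights $1-\alpha$ and $\alpha$.
\end{proof}

\begin{rem}\label{range}
For $m>1$ the second inequality in \eqref{compare} is strict, and hence so is the entropy bound. Replacing $X$ by $m-X$ extends the corollary to $\frac12<\alpha<1$, and at $\alpha=\frac12$ the uniform distribution gives equality. Thus we also recover the strictness asserted in \cite{brady}.
\end{rem}

\section{Sums over small divisors}

In this section $\beta,\delta,s$ are fixed as in Theorem \ref{result}, so that $s<\beta\delta+H(\delta)$, and all constants may depend on them. We begin with the integers whose prime factors all have the same exponent. The law of large numbers enters as it does in the usual count of typical sequences \cite[Chapter 3]{cover}.

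\begin{lem}\label{fixed}
For each $m\ge1$ there is a constant $c_m>0$ such that $S(n)\ge c_m\tau(n)^s$ whenever $n$ is the $m$th power of a squarefree integer.
\end{lem}

\begin{proof}
By continuity, choose $0<\alpha<\delta$ with $s<\beta\alpha+H(\alpha)$. Take $X$ from Corollary \ref{entropy}, let $\rho$ be its distribution, and put
\[
W(j)=\beta\log_2(j+1)-\log_2\rho(j).
\]
By concavity, $\log_2(j+1)\ge rj/m$ for $0\le j\le m$. Therefore
\begin{equation}\label{mean}
\EE[W(X)]\ge r\beta\alpha+rH(\alpha)>rs.
\end{equation}

Let $n=(p_1\cdots p_k)^m$, with $k\ge1$ and the $p_i$ distinct primes. Take independent copies $X_1,\dots,X_k$ of $X$, and set $D=\prod_i p_i^{X_i}$ and $P(d)=\PP[D=d]$. Call a divisor $d$ of $n$ \emph{good} if
\[
d\le n^\delta\qquad\text{and}\qquad\tau(d)^\beta\ge\tau(n)^sP(d).
\]
The variable $\log D$ is nonnegative with mean $\alpha\log n$, so by Markov's inequality $D$ fails the first condition with probability at most $\alpha/\delta$. Since $\tau(D)=\prod_i(X_i+1)$, $P(D)=\prod_i\rho(X_i)$ and $\tau(n)=2^{kr}$, it fails the second with probability
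\[
\varepsilon_k=\PP\big[W(X_1)+\cdots+W(X_k)<krs\big].
\]
This number does not depend on the primes, and it tends to $0$ as $k\to\infty$ by \eqref{mean} and the weak law of large numbers. Keeping only the good divisors in $S(n)$, we find
\[
S(n)\ge\tau(n)^s\sum_{d\text{ good}}P(d)\ge\left(1-\frac\alpha\delta-\varepsilon_k\right)\tau(n)^s.
\]
Choose $K=K(m)$ so that the factor in parentheses is at least $\frac12(1-\alpha/\delta)$ for all $k\ge K$. For $0\le k<K$, the divisor $d=1$ already gives $S(n)\ge1\ge(m+1)^{-Ks}\tau(n)^s$.
\end{proof}

\begin{thm}[Brady]\label{result}
Fix $0<\delta\le\frac12$ and $\beta,s\ge0$ with $\beta>(s-H(\delta))/\delta$. Then $\tau(n)^s\ll_{\beta,\delta,s}S(n)$ for all positive integers $n$.
\end{thm}

\begin{proof}
For coprime $n_1,n_2$ we have
\begin{equation}\label{super}
S(n_1n_2)\ge S(n_1)S(n_2).
\end{equation}
Indeed, the products $d_1d_2$ with $d_i\mid n_i$ and $d_i\le n_i^\delta$ are distinct divisors of $n_1n_2$, each is at most $(n_1n_2)^\delta$, and $\tau(d_1d_2)=\tau(d_1)\tau(d_2)$. For a prime $p$ we have
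\[
S(p^m)=\sum_{0\le j\le\delta m}(j+1)^\beta\ge\int_0^{\delta m}x^\beta\,dx=\frac{(\delta m)^{\beta+1}}{\beta+1}.
\]
Since $s<\beta\delta+H(\delta)\le\beta+1$, there is an $M$, independent of $p$, such that $S(p^m)\ge(m+1)^s$ for all $m\ge M$. By \eqref{super}, we may therefore take $c_m=1$ in Lemma \ref{fixed} for all $m\ge M$.

Now write $n=\prod_m q_m^m$, where $q_m$ is the product of the primes whose exponent in $n$ is exactly $m$. The $q_m$ are squarefree and pairwise coprime, so \eqref{super} and Lemma \ref{fixed} give
\[
S(n)\ge\prod_m S(q_m^m)\ge\bigg(\prod_{m<M}c_m\bigg)\tau(n)^s.\qedhere
\]
\end{proof}

\begin{rem}
The assumption $\delta\le\frac12$ served only to ensure that $\alpha<\frac12$. By Remark \ref{range}, the same proof gives the theorem for every $0<\delta<1$.
\end{rem}

\end{document}
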